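# A short proof of interior concentration for a mixed local/nonlocal Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro, Su, Valdinoci and Zhang constructed solutions of $-\varepsilon^2\Delta u+\varepsilon^{2s}(-\Delta)^su+u=u^p$ in a bounded domain, with zero exterior datum, that concentrate at a uniform distance from the boundary. Their proof is a Lyapunov–Schmidt reduction. We give a short proof by direct minimization, in which Pythagoras' theorem gives the distance to the boundary. The proof also yields the optimal error $\varepsilon^{n+2s}$ for every subcritical $p$, and it applies to Lipschitz domains.

## 1. Introduction

Let $n\ge2$, $s\in(0,1)$ and $p>1$, with $p<\frac{n+2}{n-2}$ if $n\ge3$. For a bounded domain $\Omega\subset\mathbb R^n$, consider

$$
-\varepsilon^2\Delta u+\varepsilon^{2s}(-\Delta)^su+u=u^p\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^n\setminus\Omega. \tag{1}
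$$

Put $L=-\Delta+(-\Delta)^s+1$ and $N=n+2s$. Let $w\in H^1(\mathbb R^n)$ be a radial ground state (least energy solution) of $Lw=w^p$ in $\mathbb R^n$. Such a $w$ exists, is of class $C^2$, is radially decreasing, and satisfies

$$
A^{-1}(1+|x|)^{-N}\le w(x)\le A(1+|x|)^{-N} \tag{2}
$$

for some $A>0$; see [8] and [11, Theorem 1.1]. These facts are also the starting point of [7]. As in [7], we assume that $w$ is nondegenerate:

$$
\ker\big(L-pw^{p-1}\big)=\operatorname{span}\{\partial_1w,\dots,\partial_nw\}\quad\text{in }H^1(\mathbb R^n). \tag{ND}
$$

This is known when $s$ is close to $0$ or $1$ [11].

### Previous results

For the Laplacian alone, Ni and Wei [10] located the peak of the least energy solution. Del Pino and Felmer [6] gave a shorter proof that avoids nondegeneracy. Dávila, del Pino, Dipierro and Valdinoci [5] treated the fractional Laplacian by Lyapunov–Schmidt reduction, and found that the boundary changes the energy at order $\varepsilon^{n+4s}$.

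For (1), Dipierro, Su, Valdinoci and Zhang [7, Theorem 1.1] proved the following. If $\Omega$ is smooth, (ND) holds and $\varepsilon$ is small, there are a solution $u_\varepsilon$ and a point $\xi_\varepsilon\in\Omega$ such that

$$
\operatorname{dist}(\xi_\varepsilon,\partial\Omega)\ge c,\qquad \Big|u_\varepsilon(x)-w\Big(\frac{x-\xi_\varepsilon}{\varepsilon}\Big)\Big|\le C\varepsilon^{\gamma_1}.
$$

Their exponent is $\gamma_1=\min\{N,\,pN-\mu\}$, with an auxiliary parameter $\mu>n/2$. It equals $N$ for $p\ge2$, is less than $N$ for $p\le1+\frac n{2N}$, and tends to $\frac n2+2s$ as $p\to1$. Their proof follows the scheme of [5] and is, to my knowledge, the only one available.

### What is new

We require only that, for some $\kappa>0$,

$$
|B_R(y)\setminus\Omega|\ge\kappa R^n\qquad\text{for all }y\notin\Omega\text{ and all }R>0. \tag{3}
$$

Every bounded Lipschitz domain satisfies (3), by the exterior cone condition and boundedness. Translations and dilations of $\Omega$ preserve (3) with the same $\kappa$.

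**Theorem 1.** *Assume* (ND), *and let $\Omega$ be a nonempty bounded open set satisfying* (3). *For all small $\varepsilon>0$ there are a nonnegative weak solution $u_\varepsilon$ of* (1) *and a point $\xi_\varepsilon\in\Omega$ such that $\operatorname{dist}(\xi_\varepsilon,\partial\Omega)\ge c$ and*

$$
c\,\varepsilon^{n+2s}\le\Big\|u_\varepsilon-w\Big(\frac{\cdot-\xi_\varepsilon}{\varepsilon}\Big)\Big\|_{L^\infty(\mathbb R^n)}\le C\varepsilon^{n+2s}. \tag{4}
$$

*The constants $c,C>0$ depend only on $n,s,p,\Omega$ and the fixed profile $w$.*

This contains [7, Theorem 1.1], where $w$ is determined by $n,s,p$, and gives the optimal exponent for all $p$. If $\Omega$ is smooth, weak solutions lie in $C^1(\overline\Omega)\cap C^2(\Omega)$ by [12, Theorems 1.3 and 1.5]. In that case $u_\varepsilon$ is classical and the upper bound in (4) holds at every point. The proof below does not use this regularity.

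The main contribution is the proof. After rescaling, we minimize the Sobolev quotient near the translates of $w$ and obtain a solution $u$ in a large domain $D$. We then compare $u$ with the whole-space function $v=L^{-1}(u^p)$.

1. The test function $(w-t)_+$ shows that the minimum exceeds the whole-space Sobolev constant by $O(\varepsilon^{n+4s})$.
2. The solution $u$ is an orthogonal projection of $v$. By Pythagoras' theorem, this excess controls $\int_{D^c}v^2$. Since $v$ has a polynomial tail, the boundary must be far away.
3. The maximum principle gives $0\le v-u\le\sup_{D^c}v$. This reduces (4) to the Fredholm alternative for one fixed operator on $\mathbb R^n$.

The following parts of [7] are therefore not needed:

- the barriers and energy expansions (§2);
- the decay estimates for three orders of derivatives of $w$ (§3);
- the uniform boundary regularity, weighted norms and De Giorgi iteration (§4 and the appendix);
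- the projected linear and nonlinear problems, their differentiation with respect to the center, and the reduced functional (§5).

No result of [5] or [7] is used. Besides the facts about $w$ listed above, we use textbook analysis, the Brezis–Lieb lemma, and the classical lower bound for the fractional heat kernel.

Several ideas are borrowed. Locating a peak by energy comparison goes back to [10, 6]. Working variationally near a set of ground states is in the spirit of [4]. The compactness argument is that of [3], and the boundedness argument is a splitting of Brezis–Kato type [2].

## 2. Notation and tools

Write $|f|_m$ for the norm in $L^m(\mathbb R^n)$ and $m'$ for the conjugate exponent. Set

$$
q=p+1,\qquad r=\frac{p+1}{p-1}.
$$

Subcriticality of $p$ means exactly that $r>n/2$. On $H=H^1(\mathbb R^n)$ we use the scalar product associated with $L$,

$$
\langle f,g\rangle=\int(\nabla f\cdot\nabla g+fg)+\frac a2\iint\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^N}\,dx\,dy.
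$$

Here $a>0$ is the normalizing constant of $(-\Delta)^s$, whose value plays no role. The corresponding norm $\|\cdot\|$ is equivalent to the usual one, and $|f|_2\le\|f\|$.

For an open set $D$, let $H_D=\{f\in H:f=0\text{ a.e. in }D^c\}$. A *solution in $D$* is a function $u\in H_D$ with $u\ge0$ and $\langle u,f\rangle=\int u^pf$ for all $f\in H_D$. Every solution satisfies $\|u\|^2=|u|_q^q$.

A ground state is a nonzero solution in $\mathbb R^n$ that minimizes $\|f\|^2/|f|_q^2$ (equivalently, the energy on the Nehari manifold; see [11, §1]). Thus

$$
S|f|_q^2\le\|f\|^2\quad\text{for all }f\in H,\qquad S:=\frac{\|w\|^2}{|w|_q^2}=|w|_q^{p-1}. \tag{5}
$$

**Truncation.** If $f\in H$, $t\ge0$ and $\psi=(f-t)_+$, then $\psi\in H$ and

$$
\langle f-\psi,\psi\rangle\ge\int t\psi. \tag{6}
$$

Indeed, $f-\psi=\min(f,t)$ and $\psi$ are both nondecreasing functions of $f$, so the double integral is nonnegative. The gradient term vanishes, and $(f-\psi)\psi=t\psi$.

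**The fundamental solution.** Let $G_\tau$ and $P_\tau$ be the heat kernels of $-\Delta$ and $(-\Delta)^s$. Both are probability densities. The fundamental solution of $L$ is

$$
K=\int_0^\infty e^{-\tau}\,G_\tau*P_\tau\,d\tau,
$$

as one sees by taking Fourier transforms. So for $f$ in $L^2$ or $L^{q'}$, both of which embed in $H^{-1}$, we have $K*f\in H$ and $\langle K*f,g\rangle=\int fg$ for all $g\in H$. In particular $w=K*w^p$. Moreover,

$$
\int K=1,\qquad K\in L^{r'},\qquad K(x)\ge c(1+|x|)^{-N}. \tag{7}
$$

The second property follows from $|G_\tau*P_\tau|_{r'}\le|G_\tau|_{r'}=C\tau^{-n/(2r)}$ and $r>n/2$. For the third, use $G_\tau\ge c$ on $B_1$ and the classical bound $P_\tau(x)\ge c(1+|x|)^{-N}$ [1], both for $1\le\tau\le2$.

Hölder's and Young's inequalities now give

$$
|K*(Vf)|_m\le|K|_{r'}\,|V|_r\,|f|_m\qquad\text{for }m\in\{q,\infty\}. \tag{8}
$$

## 3. An a priori estimate

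In this section $D$ is an arbitrary open set. We allow $D=\mathbb R^n$, with the convention $\sup_\emptyset=0$.

**Lemma 2.** *Let $u$ be a solution in $D$ and let $v=K*u^p$. Then $v-u$ is orthogonal to $H_D$, the function $u$ is bounded, and*

$$
0\le v-u\le\sup_{D^c}v.
$$

*Proof.* For $f\in H_D$ we have $\langle v,f\rangle=\int u^pf=\langle u,f\rangle$, which is the orthogonality.

Suppose that $h\in H$ is orthogonal to $H_D$ and that $h\le t$ in $D^c$, where $t\ge0$. Then $\psi=(h-t)_+\in H_D$, and (6) gives $0=\langle h,\psi\rangle\ge\|\psi\|^2$. Hence $h\le t$ in $\mathbb R^n$. Applying this maximum principle to $h=u-v$ with $t=0$ gives $u\le v$.

Next let $V=u^{p-1}\mathbf 1_{\{u>M\}}$ and $\Lambda f=K*(Vf)$. Since $u^{p-1}\in L^r$, by (8) we can fix $M$ so large that $\Lambda$ has norm at most $\frac12$ on both $L^q$ and $L^\infty$. The operator $\Lambda$ preserves order, and $u\le K*u^p\le M^p+\Lambda u$. Iterating gives $u\le2M^p+\Lambda^ku$ for all $k$. Since $\Lambda^ku\to0$ in $L^q$, we get $u\le2M^p$.

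Thus $v$ is bounded and continuous. The maximum principle with $h=v-u$ and $t=\sup_{D^c}v$ finishes the proof. ∎

Set $W=pw^{p-1}$ and $T\phi=K*(W\phi)$. Since $w$ is radially decreasing,

$$
\int_0^\infty|w'(\rho)|\,\rho^{n-1}\,d\rho=(n-1)\int_0^\infty w(\rho)\,\rho^{n-2}\,d\rho<\infty.
$$

So $\nabla w\in L^1$, and $X=\{\phi\in L^\infty:\int\phi\,\nabla w=0\}$ is a closed subspace of $L^\infty$. It contains $w$.

**Lemma 3.** *There is $C_0$ such that $|\phi|_\infty\le C_0|\phi-T\phi|_\infty$ for all $\phi\in X$.*

*Proof.* If $|\phi|_\infty\le1$, then $|T\phi|\le K*W$, and $K*W$ tends to $0$ at infinity. Also,

$$
|T\phi(x+y)-T\phi(x)|\le|W|_\infty\,|K(\cdot+y)-K|_1.
$$

By the Arzelà–Ascoli theorem, $T$ is compact on $L^\infty$.

If the lemma fails, there are $\phi_j\in X$ with $|\phi_j|_\infty=1$ and $|\phi_j-T\phi_j|_\infty\to0$. By compactness, a subsequence converges in $L^\infty$ to some $\phi\in X$ with $\phi=T\phi$ and $|\phi|_\infty=1$.

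Fix an integer $k\ge r/2$, so that $W\in L^{2k}$. By Hölder's inequality and $K\in L^1$, the operator $T$ maps

$$
L^\infty\to L^{2k}\to L^{2k/2}\to\dots\to L^{2k/k}=L^2.
$$

Hence $\phi\in L^2$, and so $\phi=K*(W\phi)$ belongs to $H$ and solves $L\phi=W\phi$. By (ND), $\phi=\beta\cdot\nabla w$ for some $\beta\in\mathbb R^n$. Then $\int\phi^2=\beta\cdot\int\phi\,\nabla w=0$, a contradiction. ∎

**Proposition 4.** *There are $\delta_0,R_0>0$ with the following property. If $D\supset B_{R_0}$ and $u$ is a solution in $D$ with $|u-w|_q\le\delta_0$ and $\int u\,\nabla w=0$, then*

$$
|u-w|_\infty\le2C_0\sup_{D^c}w.
$$

*In particular, $u=w$ if $D=\mathbb R^n$.*

*Proof.* Let $v=K*u^p$ and $\phi=u-w$. By Lemma 2, $\phi\in X$. We have

$$
v-w=K*(V\phi),\qquad V=p\int_0^1(w+\tau\phi)^{p-1}\,d\tau.
$$

Put

$$
\eta=|K|_{r'}\,|V-W|_r+\sup_{D^c}K*W.
$$

The map $f\mapsto|f|^{p-1}$ is continuous from $L^q$ to $L^r$, and $K*W$ vanishes at infinity. So we can choose $\delta_0$ and $R_0$, independently of $u$ and $D$, such that $\eta\le1/(4C_0)$.

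By (8) and the bound $|T\phi|\le|\phi|_\infty\,K*W$,

$$
|v-w-T\phi|_\infty\le\eta|\phi|_\infty,\qquad \sup_{D^c}v\le\sup_{D^c}w+\eta|\phi|_\infty.
$$

Since $\phi-T\phi=(v-w-T\phi)-(v-u)$, Lemmas 3 and 2 give

$$
|\phi|_\infty\le C_0\Big(2\eta|\phi|_\infty+\sup_{D^c}w\Big)\le\tfrac12|\phi|_\infty+C_0\sup_{D^c}w.
$$

As $|\phi|_\infty$ is finite, the claim follows. ∎

## 4. Proof of Theorem 1

After a translation, $B_b\subset\Omega$ for some $b>0$. Write

$$
w_z=w(\cdot-z),\qquad d(f)=\inf_{z\in\mathbb R^n}|f-w_z|_2.
$$

The function $d$ is continuous on $L^2$. Since $q$ is subcritical, interpolation allows us to fix $\delta\in(0,|w|_2)$ such that

$$
\|U\|=\|w\|\ \text{ and }\ |U-w|_2\le\delta\quad\Longrightarrow\quad|U-w|_q\le\delta_0. \tag{9}
$$

We minimize $\|f\|$ over

$$
\mathcal A_\varepsilon=\{f\in H_{\Omega/\varepsilon}:\ |f|_q=|w|_q,\ d(f)\le\delta\}.
$$

Throughout, $\varepsilon$ is small and $c,C$ denote positive constants independent of $\varepsilon$.

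### Step 1. A minimizer and its energy

Let $t=A(\varepsilon/b)^N$, $\psi=(w-t)_+$ and $g=w-\psi=\min(w,t)$. By (2), $\psi$ vanishes outside $B_{b/\varepsilon}$, so $\psi\in H_{\Omega/\varepsilon}$. Also by (2),

$$
\int g\le t\,|B_{b/\varepsilon}|+\int_{|x|>b/\varepsilon}w\le C\varepsilon^{2s}.
$$

Integrating $w=K*w^p$ gives $\int w=\int w^p$. Hence $\langle w,g\rangle=\int w^pg\le t\int w$, and (6) yields

$$
\|g\|^2=\langle w,g\rangle-\langle\psi,g\rangle\le t\int w-t\int\psi=t\int g\le C\varepsilon^{n+4s}. \tag{10}
$$

In particular $\tilde\psi=(|w|_q/|\psi|_q)\,\psi$ tends to $w$ in $H$, so $\tilde\psi\in\mathcal A_\varepsilon$.

The embeddings of $H_{\Omega/\varepsilon}$ in $L^2$ and $L^q$ are compact. Therefore $\mathcal A_\varepsilon$ is weakly sequentially closed, and a minimizer $f_\varepsilon$ exists. Replacing $f$ by $|f|$ increases neither $\|f\|$ nor $d(f)$, so we take $f_\varepsilon\ge0$. Put $\lambda_\varepsilon=\|f_\varepsilon\|^2/\|w\|^2$. By (5), $\lambda_\varepsilon\ge1$.

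Hölder's inequality gives $|\langle w,\tilde\psi\rangle|=|\int w^p\tilde\psi|\le|w|_q^q=\|w\|^2$, and minimality gives $\|\tilde\psi\|\ge\|f_\varepsilon\|$. The distance from $w$ to the line $\mathbb R\psi$ is at most $\|w-\psi\|$, so

$$
\|w-\psi\|^2\ge\|w\|^2-\frac{\langle w,\tilde\psi\rangle^2}{\|\tilde\psi\|^2}\ge\Big(1-\frac1{\lambda_\varepsilon}\Big)\|w\|^2. \tag{11}
$$

Together with (10), this gives

$$
1\le\lambda_\varepsilon\le1+C\varepsilon^{n+4s}. \tag{12}
$$

### Step 2. The minimizer gives a solution close to $w$

The function $z\mapsto\int f_\varepsilon w_z$ is positive, of class $C^1$, and tends to $0$ at infinity. Let $z_\varepsilon$ be a maximum point; it attains the infimum $d(f_\varepsilon)$. Then $F_\varepsilon=f_\varepsilon(\cdot+z_\varepsilon)$ satisfies

$$
|F_\varepsilon-w|_2=d(f_\varepsilon)\le\delta,\qquad\int F_\varepsilon\,\nabla w=0.
$$

We claim that $F_\varepsilon\to w$ in $H$. By (12), every sequence $\varepsilon\to0$ has a subsequence along which $F_\varepsilon\to U$ weakly in $H$ and almost everywhere. The limit satisfies $U\ge0$, $\int U\,\nabla w=0$ and $|U-w|_2\le\delta<|w|_2$. In particular $U\neq0$, so $\theta:=|U|_q^q/|w|_q^q\in(0,1]$.

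The Brezis–Lieb lemma [3] states that $|F_\varepsilon|_q^q-|F_\varepsilon-U|_q^q\to|U|_q^q$ for a sequence bounded in $L^q$ and converging a.e. to $U$. Thus $|F_\varepsilon-U|_q^q\to(1-\theta)|w|_q^q$. By (12), weak convergence and (5),

$$
\|w\|^2=\|U\|^2+\lim\|F_\varepsilon-U\|^2\ge\big(\theta^{2/q}+(1-\theta)^{2/q}\big)\|w\|^2.
$$

Since $2/q<1$, this forces $\theta=1$. Then $\|U\|\ge\|w\|$ by (5), so $\|U\|=\|w\|$ and $F_\varepsilon\to U$ strongly.

Thus $U$ attains equality in (5) and $\|U\|^2=|U|_q^q$. Its Euler–Lagrange equation says that $U$ is a solution in $\mathbb R^n$. By (9) and Proposition 4 with $D=\mathbb R^n$, we get $U=w$. This proves the claim.

Consequently $d(f_\varepsilon)<\delta$ for small $\varepsilon$, and this constraint is inactive. The Lagrange multiplier rule gives

$$
\langle f_\varepsilon,f\rangle=\lambda_\varepsilon\int f_\varepsilon^pf\qquad\text{for all }f\in H_{\Omega/\varepsilon},
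$$

where the multiplier is identified by taking $f=f_\varepsilon$. Therefore

$$
u:=\lambda_\varepsilon^{1/(p-1)}F_\varepsilon\quad\text{is a solution in}\quad D:=\Omega/\varepsilon-z_\varepsilon,
$$

and

$$
\|u-w\|\to0,\qquad\int u\,\nabla w=0,\qquad|u|_q^{p-1}=\lambda_\varepsilon S. \tag{13}
$$

### Step 3. The distance to the boundary

Let $v=K*u^p$. By Hölder's inequality and (5),

$$
\|v\|^2=\int u^pv\le|u|_q^p\,S^{-1/2}\|v\|.
$$

Using (13) and $|u|_q^q=\|u\|^2$, we obtain $\|v\|^2\le S^{-1}|u|_q^{2p}=\lambda_\varepsilon\|u\|^2$.

Now $u$ vanishes in $D^c$, and $v-u$ is orthogonal to $u$ by Lemma 2. Pythagoras' theorem and (12) give

$$
\int_{D^c}v^2\le\|v-u\|^2=\|v\|^2-\|u\|^2\le(\lambda_\varepsilon-1)\|u\|^2\le C\varepsilon^{n+4s}. \tag{14}
$$

On the other hand, $\int_{B_1}u^p\ge c$ by (13). So (7) gives $v(x)\ge c(1+|x|)^{-N}$ on $\mathbb R^n$.

Take any $y\notin D$ and put $R=1+|y|$. On $B_R(y)$ we have $1+|x|\le2R$. Since $D$ satisfies (3),

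$$
\int_{D^c}v^2\ge cR^{-2N}\,|B_R(y)\setminus D|\ge c\kappa R^{-(n+4s)}.
$$

Comparing with (14), we find $1+|y|\ge c/\varepsilon$ for every $y\notin D$. After decreasing $c$, this means that $B_{c/\varepsilon}\subset D$ for small $\varepsilon$. Equivalently, $B_c(\xi_\varepsilon)\subset\Omega$, where $\xi_\varepsilon:=\varepsilon z_\varepsilon$.

### Step 4. The error estimate

By (13) and Step 3, Proposition 4 applies to $u$ for small $\varepsilon$. With (2), it gives

$$
|u-w|_\infty\le2C_0\sup_{|x|\ge c/\varepsilon}w(x)\le C\varepsilon^{N}.
$$

Hence $u_\varepsilon(x)=u\big((x-\xi_\varepsilon)/\varepsilon\big)$ solves (1) and satisfies the upper bound in (4).

For the lower bound, consider the annulus $\operatorname{diam}\Omega<|x-\xi_\varepsilon|<2\operatorname{diam}\Omega$. There $u_\varepsilon=0$, while $w\big((x-\xi_\varepsilon)/\varepsilon\big)\ge c\varepsilon^N$ by (2). This completes the proof of Theorem 1. ∎

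## 5. Two complements

Neither result of this section is needed for Theorem 1.

### The location of the peak

Let $\bar u_z$ be the orthogonal projection of $w_z$ onto $H_{\Omega/\varepsilon}$, and set

$$
\mathcal H_\varepsilon(z)=\|w_z-\bar u_z\|^2=\int_{\mathbb R^n}w_z^p\,(w_z-\bar u_z).
$$

The point constructed in [7] minimizes this functional to leading order. (The integral in [7] is over $\Omega/\varepsilon$. By (2), the difference is $o(\varepsilon^{n+4s})$ when $B_{c/\varepsilon}(z)\subset\Omega/\varepsilon$.) Our point has the same property.

**Proposition 5.** *Let $m_\varepsilon=\inf_{\mathbb R^n}\mathcal H_\varepsilon$. Then $\mathcal H_\varepsilon(\xi_\varepsilon/\varepsilon)=(1+o(1))\,m_\varepsilon$.*

*Proof.* By (10), $m_\varepsilon\le\mathcal H_\varepsilon(0)\le C\varepsilon^{n+4s}$. Whenever $\mathcal H_\varepsilon(z)\le\mathcal H_\varepsilon(0)$, the normalization of $\bar u_z$ lies in $\mathcal A_\varepsilon$, so (11) holds with $(w_z,\bar u_z)$ in place of $(w,\psi)$. Hence $(1-1/\lambda_\varepsilon)\|w\|^2\le m_\varepsilon$, and (14) gives

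$$
\|v-u\|^2\le(1+o(1))\,m_\varepsilon.
$$

We have $B_{c/\varepsilon}\subset D\subset B_{C/\varepsilon}$ and $u=0$ in $D^c$. So Step 4 and (2) give $|u-w|\le C\min(w,\varepsilon^N)$. Substituting $x=y/\varepsilon$ and using dominated convergence,

$$
\|v-w\|^2\le|u^p-w^p|_2^2\le C\varepsilon^{n+4s}\int w(y/\varepsilon)^{2p-2}\min\big(1,|y|^{-2N}\big)\,dy=o(\varepsilon^{n+4s}).
$$

Therefore $\mathcal H_\varepsilon(z_\varepsilon)\le\|w-u\|^2\le m_\varepsilon+o(\varepsilon^{n+4s})$. Finally, $\mathcal H_\varepsilon(z_\varepsilon)\ge\int_{D^c}w^2\ge c\varepsilon^{n+4s}$, and the claim follows. ∎

### Dropping nondegeneracy

Without (ND), the argument still gives interior concentration for every $s\in(0,1)$, though without a rate.

**Proposition 6.** *Let $\Omega$ be as in Theorem 1, and do not assume* (ND). *Every sequence $\varepsilon\to0$ has a subsequence for which there are solutions $u_\varepsilon$ of* (1), *points $\xi_\varepsilon\in\Omega$ and a ground state $U$ such that*

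$$
\operatorname{dist}(\xi_\varepsilon,\partial\Omega)\ge c>0,\qquad u_\varepsilon(\xi_\varepsilon+\varepsilon\,\cdot)\to U\ \text{ in }H^1(\mathbb R^n).
$$

*Proof.* Drop the constraint $d(f)\le\delta$ from $\mathcal A_\varepsilon$. Step 1 is unchanged, and the multiplier rule applies directly.

Lions' lemma [9, Lemma I.1] states that a bounded sequence $f_j$ in $H$ with $\sup_z\int_{B_1(z)}f_j^2\to0$ tends to $0$ in $L^q$. Since $|f_\varepsilon|_q=|w|_q$, we can therefore choose $z_\varepsilon$ with $\int_{B_1(z_\varepsilon)}f_\varepsilon^2\ge c$. Along a subsequence, $f_\varepsilon(\cdot+z_\varepsilon)$ then has a weak limit $U$ that is not identically zero on $B_1$.

The Brezis–Lieb argument of Step 2 shows that the convergence is strong and that $U$ is a ground state. Step 3 used the convergence $u\to w$ only to obtain $\|u\|\le C$ and $\int_{B_1}u^p\ge c$. Both still hold, so Step 3 gives the distance bound. ∎
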